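\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\adeg}{\operatorname{adeg}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The complexity of sequential Cohen-Macaulayness}
\author{Claude}
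\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field $k$ we construct homogeneous ideals $I\subseteq S=k[x_1,\ldots,x_n]$, generated in bounded degree, such that $S/I$ is sequentially Cohen-Macaulay while its regularity and its arithmetic degree are doubly exponential in $n$. With the same method we prove that deciding sequential Cohen-Macaulayness is complete for exponential space, already for ideals generated by quadrics.
\end{abstract}

\maketitle

\section{Introduction}
Stanley \cite{Stanley} defined sequentially Cohen-Macaulay modules as an algebraic counterpart of nonpure shellable complexes. They have since become a standard substitute for Cohen-Macaulay modules in the presence of components of different dimensions.

Let $k$ be a field, let $S=k[x_1,\ldots,x_n]$ be standard graded with irrelevant ideal $\m$, and let $M$ be a finitely generated graded $S$-module. Write $\delta_i(M)$ for the largest submodule of $M$ of dimension at most $i$, with $\delta_{-1}(M)=0$. One calls $M$ sequentially Cohen-Macaulay if it satisfies the following equivalent conditions (see \cite{Survey} for proofs):
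\begin{enumerate}
\item (Stanley) $M$ has a finite filtration whose factors are Cohen-Macaulay of strictly increasing dimension.
\item (Schenzel) Each $\delta_i(M)/\delta_{i-1}(M)$ is zero or Cohen-Macaulay.
\item (Peskine) Each $\Ext^i_S(M,S)$ is zero or Cohen-Macaulay of dimension $n-i$.
\end{enumerate}
We will measure such modules by two classical invariants, both discussed in \cite{BM}.

\begin{definition}
The Castelnuovo-Mumford regularity and the arithmetic degree of $M$ are
\[
\reg(M)=\max\{i+j\mid H^i_\m(M)_j\neq 0\},\qquad \adeg(M)=\sum_{\p\in\Ass(M)}\lambda(H^0_{\p}(M_\p))\,\e(S/\p),
\]
where $\lambda$ denotes length and $\e$ multiplicity.
\end{definition}

Herzog and Sbarra \cite{HS} characterized sequential Cohen-Macaulayness by comparing local cohomology with that of the revlex generic initial module. Caviglia and De Stefani, confirming a conjecture of Lu and Yu, reduced the comparison to a single number. For ideals their result reads as follows.

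\begin{theorem}\cite[Main theorem]{CDS}\label{criterion}
Let $I\subseteq S$ be a homogeneous ideal. Then $S/I$ is sequentially Cohen-Macaulay if and only if $\adeg(S/I)=\adeg(S/\gin_{revlex}(I))$.
\end{theorem}

How large can this number be, and can the property be recognized by cheaper means? Suppose that $I$ is generated in degree at most $d$. In general $\reg(I)\leq(2d)^{2^{n-2}}$ \cite{CS}, and doubly exponential growth does occur, by the work of Mayr and Meyer \cite{MM} and its refinements \cite{BS,Yap,Koh}. A main theme of \cite{BM} is that good ideals should avoid this behavior. Cohen-Macaulay ones do: then $\reg(S/I)\leq n(d-1)$, and the property can be tested in polynomial space (Remark \ref{CM}).

There are reasons to expect something similar in the sequentially Cohen-Macaulay case. There $\adeg$ coincides with the smallest extended degree \cite{NR}, hence $\reg(S/I)<\adeg(S/I)$ by \cite{DGV}. If $I$ is also radical, B\'ezout's theorem gives $\reg(S/I)<d^n$. Moreover, the Mayr-Meyer ideals have a very intricate primary decomposition \cite{Swanson}, and we know of no earlier doubly exponential family that is sequentially Cohen-Macaulay. We show that the expectation is wrong.

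\begin{theorema}
Let $k$ be a field and $S=k[x_1,\ldots,x_n]$.
\begin{enumerate}
\item There is an absolute constant $d_0$ such that, for all $n\gg0$, there is a homogeneous ideal $I\subseteq S$ generated in degree at most $d_0$ with $S/I$ sequentially Cohen-Macaulay and
\[
\min\{\reg(S/I),\adeg(S/I)\}\geq 2^{2^{n/10}}.
\]
\item If $n=4m$ and $d\geq 8^m$, there is a homogeneous ideal $I\subseteq S$ generated in degree at most $d$ with $S/I$ sequentially Cohen-Macaulay and
\[
\min\{\reg(S/I),\adeg(S/I)\}\geq (d/8^m)^{2^m}.
\]
\item If $k$ is $\QQ$ or a fixed finite field, deciding from homogeneous generators of $I$ whether $S/I$ is sequentially Cohen-Macaulay is EXPSPACE-complete. It remains so for ideals generated by quadrics.
\end{enumerate}
In (1) and (2), every associated prime of $S/I$ is generated by variables.
\end{theorema}

Thus the common value in Theorem \ref{criterion} can be doubly exponential, and no criterion for sequential Cohen-Macaulayness can be checked in polynomial space. We do not determine the optimal exponent: the $2^{n/4}$ in (2) is below the exponent of order $2^{n/2}$ obtained by Yap \cite{Yap} for unrestricted ideals.

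Parts (1) and (3) follow from a general statement, Theorem \ref{compression}. It removes doubly exponential powers from a presentation at the cost of linearly many variables, and it neither creates nor destroys sequential Cohen-Macaulayness. The strategy of repeated squaring with shared subroutines goes back to \cite{MM}. The counters we use are modeled on Caviglia's ideals $(x^d,y^d,xz^{d-1}-yt^{d-1})$ \cite{Caviglia}. We pass from modules to ideals by a variant of idealization, which Ullery \cite{Ullery} also used to produce large regularity. The new ingredient is Proposition \ref{squaring}, a squaring step that only attaches Cohen-Macaulay modules, and does so in order of increasing dimension.

\section{Preliminaries and main construction}
The letters $A,B,S$ denote standard graded polynomial rings over $k$ with chosen variables. Modules are finitely generated and graded, and the zero module counts as sequentially Cohen-Macaulay. When $B$ is obtained from $A$ by adjoining variables, we view $A$-modules as $B$-modules killed by the new variables.

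\begin{remark}\label{rings}
Restriction of scalars along a finite graded ring map does not change local cohomology or the submodules $\delta_i(M)$, and it contracts associated primes. In particular, it does not affect sequential Cohen-Macaulayness.
\end{remark}

\begin{definition}
Let $M$ and $M'$ be modules over possibly different polynomial rings. We say that $M'$ \emph{simulates} $M$ if:
\begin{enumerate}
\item $M'$ is sequentially Cohen-Macaulay if and only if $M$ is;
\item for some $a\geq0$, the graded vector space $H^0_\m(M)(-a)$ embeds in $H^0_\m(M')$;
\item if all associated primes of $M$ are generated by variables, so are those of $M'$.
\end{enumerate}
\end{definition}
This relation is transitive. All our simulations come from the next lemma.

\begin{lemma}\label{extension}
Let $0\to M\to M'\to Q\to0$ be exact. Assume that $Q$ is Cohen-Macaulay, that $\dim(Q)\geq\dim(M)$, and that the associated primes of $Q$ are generated by variables. Then $M'$ simulates $M$.
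\end{lemma}
\begin{proof}
Conditions (2) and (3) are clear. Let $r=\dim(Q)$. As $Q$ has no nonzero submodule of dimension less than $r$, we have $\delta_{r-1}(M)=\delta_{r-1}(M')$; call this module $L$. By Schenzel's description, $M$ is sequentially Cohen-Macaulay if and only if $L$ is and $H^i_\m(M/L)=0$ for $i<r$. The same holds for $M'$. Since $H^i_\m(Q)=0$ for $i<r$, we have $H^i_\m(M/L)\cong H^i_\m(M'/L)$ in this range, and (1) follows.
\end{proof}

\begin{remark}\label{elimination}
Let $G'$ be obtained from an $A$-module $G$ by adjoining a generator $g$ and homogeneous relations $a_ig-v_i$, with $a_i\in A$ and $v_i\in G$. Then, up to a shift in the last term, there is an exact sequence
\[
0\to G/V\to G'\to A/(a_1,\ldots,a_r)\to0,\qquad V=\Big\{\sum b_iv_i\ \Big|\ \sum b_ia_i=0\Big\}.
\]
We refer to this as \emph{eliminating} $g$, and to $V$ as the \emph{induced relations}.
\end{remark}

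\begin{lemma}\label{chain}
Let $M=F/U$ be an $A$-module with $F$ free and $\dim(M)\leq\dim(A)-2$. Suppose that one of the given generators of $U$ is
\[
\rho=p_1\cdots p_r\,s-q_1\cdots q_r\,s',
\]
where $s,s'\in F$ have the same degree, the $p_i,q_i$ are monomials with $\deg(p_i)=\deg(q_i)>0$, and $p_1\cdots p_r$ is coprime to $q_1\cdots q_r$. Put $g_0=s$ and $g_r=s'$. Adjoin generators $g_1,\ldots,g_{r-1}$ of the same degree, and replace $\rho$ by the relations $p_ig_{i-1}-q_ig_i$ for $1\leq i\leq r$. The resulting module simulates $M$ and has dimension at most $\dim(A)-2$.
\end{lemma}
\begin{proof}
Eliminate $g_1,\ldots,g_{r-1}$ in this order. At step $i$ the relations involving $g_i$ are $p_1\cdots p_is-q_1\cdots q_ig_i$ and $p_{i+1}g_i-q_{i+1}g_{i+1}$. The quotient is the monomial complete intersection $A/(q_1\cdots q_i,p_{i+1})$, of dimension $\dim(A)-2$. The induced relations are generated by $p_1\cdots p_{i+1}s-q_1\cdots q_{i+1}g_{i+1}$. After the last step we are left with $M$, and Lemma \ref{extension} applies to each step.
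\end{proof}

The following lemma turns modules into rings.

\begin{lemma}\label{encoding}
Let $M=F/U$ be an $A$-module, and let $\epsilon_1,\ldots,\epsilon_\mu$ be a homogeneous basis of $F$. Let $C$ be an Artinian standard graded $k$-algebra whose socle contains linearly independent forms $w_i$ of positive degree $a+\deg(\epsilon_i)$, for some $a\geq0$. Let $\varphi\colon F\to A\otimes_kC$ be the $A$-linear map with $\varphi(\epsilon_i)=w_i$. Then $\varphi(U)$ is an ideal, and the ring $(A\otimes_kC)/\varphi(U)$ simulates $M$.
\end{lemma}
\begin{proof}
The $w_i$ lie in the socle, so $\varphi(U)$ is an ideal. As an $A$-module, the quotient is the direct sum of $M(-a)$ and a free module. The variables of $C$ are nilpotent, so we conclude by Lemma \ref{extension} and Remark \ref{rings}.
\end{proof}

\begin{remark}\label{two}
Two variables suffice for $C$. Given integers $0\leq d_1,\ldots,d_\mu\leq D$, put
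\[
w_i=\alpha^{(D+1)i}\beta^{(D+1)(\mu-i)+d_i}.
\]
None of these monomials divides another. Let $\mathfrak a\subseteq k[\alpha,\beta]$ be generated by the monomials dividing none of them. Then the $w_i$ form a basis of the socle of $C=k[\alpha,\beta]/\mathfrak a$, and $\deg(w_i)=a+d_i$ with $a=(D+1)\mu$. The ideal $\mathfrak a$ has $\mu+1$ generators, of degree at most $(D+1)(\mu+1)$.
\end{remark}

\begin{definition}
A \emph{presentation of exponent $N$} of an $A$-module $M=F/U$ consists of a homogeneous basis of $F$ in nonnegative degrees, together with two lists of homogeneous elements that generate $U$. The first list, of \emph{short relations}, is arbitrary. The second is a nonempty list of \emph{long relations}
\[
p^Ns-q^Ns',
\]
where $p,q$ are distinct variables and $s,s'\in F$ have the same positive degree. We allow $s'=0$, and we call $(p,q)$ the \emph{pair} of the relation. The \emph{size} of the presentation is the length of the list of the variables, the basis, the short relations and the tuples $(p,q,s,s')$, with degrees written in unary. Note that $N$ does not contribute to the size.
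\end{definition}

We come to the key construction. Let $R\geq1$, and let $M=F/U$ be an $A$-module with a presentation of exponent $N=R(R+2)$, so that $N+1=(R+1)^2$. Define a module $M'$ over $B=A[x,y,z,t]$ as follows. Keep the basis and the short relations, and add the short relations $x\epsilon,y\epsilon,z\epsilon,t\epsilon$ for every basis element $\epsilon$ of $F$. For each long relation $p^Ns-q^Ns'$ adjoin three generators $e,c,g$, with $\deg(e)+1=\deg(c)=\deg(g)=\deg(s)$, and replace that relation by
\begin{gather}
ze,\qquad te,\qquad (xz-yt)c,\qquad tg, \label{R1}\\
x^R(xe)-p^Rs,\qquad y^R(ye)-q^Rs', \label{R2}\\
x^Rc,\qquad y^Rc,\qquad t^Rc, \label{R3}\\
z^Rc-p^Rg,\qquad p^R(xe-g)-q^R(ye). \label{R4}
\end{gather}
We regard (\ref{R1}) as short and the other seven relations as long, taking $(x,y)$, $(y,x)$ and $(t,x)$ as the pairs in (\ref{R3}). This is a presentation of exponent $R$.

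\begin{proposition}\label{squaring}
If $\dim(M)\leq\dim(A)-2$, then $M'$ simulates $M$ and $\dim(M')=\dim(B)-2$.
\end{proposition}
\begin{proof}
Let $r=\dim(A)$. We eliminate all the generators $g$, then all the $c$, and finally all the $e$. The generators attached to different long relations never occur in the same relation, so it is enough to compute with one triple $e,c,g$. Put $w=(xp^R-yq^R)e$.

{\it Elimination of $g$.} Up to sign, the relations involving $g$ are $tg$, $p^Rg-z^Rc$ and $p^Rg-w$. The quotient is $B/(t,p^R)$, which is Cohen-Macaulay of dimension $r+2$. The induced relations are generated by $z^Rc-w$ and $tw$, and the second follows from $te$.

{\it Elimination of $c$.} Let $J=(xz-yt,x^R,y^R,t^R)$. The relations involving $c$ are now $Jc$ and $z^Rc-w$. The quotient $B/(J,z^R)$ is the tensor product of $A$ with an Artinian algebra, hence it is Cohen-Macaulay of dimension $r$. The induced relations are $(J:z^R)w$. We claim that
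\begin{equation}\label{colon}
(J:z^R)+(z,t)=(x,y)^R+(z,t).
\end{equation}
The ideal $J$ is extended from $k[x,y,z,t]$, and it is bigraded by the degrees in $x,y$ and in $z,t$. So it suffices to show that a nonzero form $h\in k[x,y]$ satisfies $hz^R\in J$ exactly when $\deg(h)\geq R$. For $0\leq i\leq R$ we have
\[
x^iy^{R-i}z^R\equiv y^Rt^iz^{R-i}\pmod{xz-yt},
\]
which gives one implication. Conversely, suppose that $\deg(h)<R$ and $hz^R\in J$. Comparing bidegrees, $hz^R\equiv h't^R$ modulo $xz-yt$ for some $h'\in k[x,y]$. Substituting $z=y$ and $t=x$ we get $hy^R=h'x^R$. Thus $x^R$ divides $h$, a contradiction. This proves (\ref{colon}). Since $z$ and $t$ kill $w$, the induced relations amount to $(x,y)^Rw$.

{\it Elimination of $e$.} The relations involving $e$ are now (\ref{R2}) and $Ke$, where
\[
K=(z,t)+(x,y)^R(xp^R-yq^R).
\]
The induced relations are the elements $b_1p^Rs+b_2q^Rs'$ with $b_1x^{R+1}+b_2y^{R+1}\in K$. As $x,y,z,t$ kill $s$ and $s'$, only the images $\bar b_1,\bar b_2\in A$ of $b_1,b_2$ modulo $(x,y,z,t)$ matter. Setting $z=t=0$ and taking the part of degree $R+1$ in $x,y$, we see that $xp^R-yq^R$ divides $\bar b_1x^{R+1}+\bar b_2y^{R+1}$. Substituting $x=q^R$ and $y=p^R$ shows that $(\bar b_1,\bar b_2)$ is a multiple of $(p^{R(R+1)},-q^{R(R+1)})$. This pair does occur, because $(xp^R)^{R+1}-(yq^R)^{R+1}\in K$. Hence the induced relations are generated by
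\[
p^{R(R+2)}s-q^{R(R+2)}s',
\]
which is the original long relation. It follows that the submodule of $M'$ generated by $F$ is $M$.

The quotient at this last step is $E=B/(K,x^{R+1},y^{R+1})$. Let $E'=(x,y)^{R+1}E$. Then $E/E'=A[x,y]/(x,y)^{R+1}$ is Cohen-Macaulay of dimension $r$. After inverting $p$, every monomial of degree $R+1$ in $x,y$ becomes a multiple of $y^{R+1}=0$ in $E$. Symmetrically, $E'$ vanishes after inverting $q$. So $E'$ is obtained from a $k[x,y,p,q]$-module of finite length by adjoining the other $r-2$ variables of $A$. It is therefore Cohen-Macaulay of dimension $r-2$.

Altogether we have a filtration $M\subseteq M_1\subseteq M_2\subseteq M_3\subseteq M'$. Here $M_2$ is generated by $F$ and the elements $e$, so that $M_2/M$ is the direct sum of the modules $E$, and $M_1/M$ is the direct sum of the modules $E'$. The module $M_3$ is generated by $M_2$ and the elements $c$. Up to shifts, the four factors are direct sums of modules of the form
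\[
E',\qquad E/E',\qquad B/(J,z^R),\qquad B/(t,p^R).
\]
They are Cohen-Macaulay of dimensions $r-2$, $r$, $r$ and $r+2$, and their associated primes are generated by variables. As $\dim(M)\leq r-2$, four applications of Lemma \ref{extension} finish the proof.
\end{proof}

Each use of Proposition \ref{squaring} multiplies the number of long relations by seven. To keep the size polynomial, we let all long relations with the same pair share a single one.

\begin{lemma}\label{sharing}
Let $M$ be an $A$-module with a presentation of exponent $N$ in which $P$ distinct pairs occur. One can construct in polynomial time an ideal $I\subseteq S=A[u,\alpha,\beta,\alpha',\beta']$ such that $S/I$ simulates $M$ and $\dim(S/I)\leq\dim(S)-4$. The ring $S/I$ has a presentation of exponent $N$ with the same pairs and one long relation for each, in which $s$ and $s'$ are monomials of degree $2P$.
\end{lemma}
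\begin{proof}
Let $\epsilon_i$ be the basis of $F$, and let $p_l^Ns_l-q_l^Ns_l'$ be the long relations, with pairs $\pi_l$. By Remark \ref{two} choose $C=k[\alpha,\beta]/\mathfrak a$ with distinct socle monomials $w_i$ of degree $a+\deg(\epsilon_i)$ and $\gamma_l$ of degree $a+\deg(s_l)$. Put $\varphi(\epsilon_i)=w_i$. Let $C'=k[\alpha',\beta']/(\alpha',\beta')^{2P+1}$. Label its $2P+1$ monomials of degree $2P$ as $\eta$, $\sigma_\pi$ and $\tau_\pi$, where $\pi$ runs over the pairs. Let $I$ be generated by $\mathfrak a$, by $(\alpha',\beta')^{2P+1}$, and by
\begin{align}
&p^N\sigma_\pi-q^N\tau_\pi,\quad u\sigma_\pi &&\text{for each pair }\pi=(p,q),\label{S1}\\
&\gamma_l\sigma_{\pi_l}-\eta\varphi(s_l),\quad \gamma_l\tau_{\pi_l}-\eta\varphi(s_l') &&\text{for each }l,\label{S2}\\
&u\eta w_i,\quad \eta\varphi(\rho) &&\text{for each $i$ and each short relation }\rho.\label{S3}
\end{align}
The first elements in (\ref{S1}) are the long relations. The bound on the dimension is clear.

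The algebra $A[u]\otimes_kC\otimes_kC'$ is a free $A[u]$-module on monomials. Modulo (\ref{S1}) it becomes the direct sum of a free module and of one module $G_{\nu,\pi}$ for each nonzero monomial $\nu$ of $C$ and each pair $\pi=(p,q)$. The module $G_{\nu,\pi}$ is generated by $\nu\sigma_\pi$ and $\nu\tau_\pi$, and it is presented by a $2\times2$ matrix with determinant $\pm uq^N$. So it is Cohen-Macaulay of dimension $\dim(A)$, with associated primes $(u)$ and $(q)$.

The elements (\ref{S2}) and (\ref{S3}) are killed by $\alpha,\beta,\alpha',\beta'$, so the ideal they generate is their $A[u]$-span. They involve only the free summands generated by the $\eta w_i$ and the summands $G_{\gamma_l,\pi_l}$. Using (\ref{S2}) to remove the generators of the latter, the relations of $G_{\gamma_l,\pi_l}$ become $\eta\varphi(p_l^Ns_l-q_l^Ns_l')$ and $u\eta\varphi(s_l)$. Together with (\ref{S3}), these present $M(-a-2P)$. Thus, as an $A[u]$-module, $S/I$ is the direct sum of $M(-a-2P)$, the remaining $G_{\nu,\pi}$, and a free module. We conclude by Lemma \ref{extension} and Remark \ref{rings}.
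\end{proof}

\begin{lemma}\label{linear}
Let $I\subseteq A$ be generated by a given list of forms of positive degree. In time polynomial in the length of the list, with degrees in unary, one can construct a module over $B=A[h,u]$ that simulates $A/I$ and has generators of degree $0$ and relations of degree $1$.
\end{lemma}
\begin{proof}
Start with a generator $v$ of degree $0$ and the relations $hv$ and $uv$. Write each form in the list as a sum of terms $\rho=m_1+\cdots+m_r$, say of degree $D$. Adjoin generators $g_1,\ldots,g_{r-1}$ of degree $0$, put $g_r=-(g_1+\cdots+g_{r-1})$, and impose
\[
ug_i\quad(i<r),\qquad h^Dg_i-m_iv\quad(i\leq r).
\]
The relations in the second group add up to $-\rho v$, so the last of them may be replaced by $\rho v$. Eliminating $g_i$ for $i<r$ then induces only the redundant relation $um_iv$. The quotient is $B/(u,h^D)$, which is Cohen-Macaulay of dimension $\dim(A)$. By Lemma \ref{extension}, our module simulates $A/I$, and its dimension is at most $\dim(B)-2$. Finally, apply Lemma \ref{chain} to each relation $h^Dg_i-m_iv$, factoring both monomials into variables.
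\end{proof}

We can now prove the compression theorem.

\begin{theorem}\label{compression}
Let $M$ be a module over a polynomial ring in $n$ variables, with a presentation of exponent $2^{2^j}-1$. In time polynomial in $j$ and in the size of the presentation, one can construct a module over a polynomial ring in $n+9j+7$ variables that simulates $M$ and has generators of degree $0$ and relations of degree $1$.
\end{theorem}
\begin{proof}
The numbers $N_i=2^{2^i}-1$ satisfy $N_0=1$ and $N_i=N_{i-1}(N_{i-1}+2)$. Apply Lemma \ref{sharing} once. Then perform $j$ rounds, each consisting of Proposition \ref{squaring} followed by Lemma \ref{sharing}. The hypothesis of the proposition is guaranteed by the preceding use of the lemma. We obtain a ring with a presentation of exponent $1$, to which we apply Lemma \ref{linear}. The result simulates $M$, and we have added $5+9j+2$ variables.

It remains to bound the size. A round adds only four variables to those that occur in pairs. So the number of pairs never exceeds $P=(n+4j)^2$. At the start of a round there is one generator, of degree $0$, and there are at most $P$ long relations, whose $s,s'$ are monomials of degree at most $2P$. After Proposition \ref{squaring} there are $O(P)$ generators and long relations, and the generators and the elements $s,s'$ have degree at most $2P$. Hence $a=O(P^2)$ in Lemma \ref{sharing}. So a round multiplies each old short relation by a monomial of degree $O(P^2)$. It also adds $O(P)$ short relations, each with at most three terms, with coefficients $\pm1$ and degree $O(P^2)$. After $j$ rounds the size is therefore polynomial.
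\end{proof}

\section{Proof of the main theorem}
We use the degree bounds of Hermann \cite{Hermann}, in the form given in \cite[Section 3]{Asch}. Let $\Phi$ be a matrix over $k[x_1,\ldots,x_n]$ with $\mu$ rows and entries of degree at most $D$. Then $\ker(\Phi)$ is generated by vectors with entries of degree at most $(2\mu D)^{2^n}$. If $b$ has entries of degree at most $D$ and $\Phi y=b$ is solvable, then there is a solution satisfying the same bound.

For $N\geq1$ let $\Gamma_N$ be the $k[p,q]$-module with one generator $\epsilon$ of degree $1$ and long relations $p^N\epsilon$ and $q^N\epsilon$. It has length $N^2$ and top degree $2N-1$. Therefore, if a ring $S/I$ simulates $\Gamma_N$, then it is sequentially Cohen-Macaulay, its associated primes are generated by variables, and
\begin{equation}\label{lower}
\reg(S/I)\geq2N-1,\qquad \adeg(S/I)\geq\lambda(H^0_\m(S/I))\geq N^2.
\end{equation}

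\begin{proof}[Proof of (1)]
Let $j=\lceil n/10\rceil$ and $N=2^{2^j}-1$. Theorem \ref{compression} gives a module over $9j+9$ variables that simulates $\Gamma_N$ and has $\mu$ generators of degree $0$ and linear relations. For $j\geq2$ we have $\mu\leq j^c$, where $c$ is an absolute integer constant.

Let $r=\lceil\sqrt j\,\rceil$, $a=2c+1$ and $C=k[y_1,\ldots,y_r]/(y_1,\ldots,y_r)^{a+1}$. The socle of $C$ lies in degree $a$ and has dimension at least $r^a/a!$, which exceeds $j^c$ for $j\gg0$. By Lemma \ref{encoding} we obtain an ideal in $9j+9+r$ variables, generated in degree $d_0=a+1$, whose quotient ring simulates $\Gamma_N$. For $n\gg0$ we have $9j+9+r\leq n$, and we add the unused variables to the ideal. Both bounds in (\ref{lower}) are at least $N+1=2^{2^j}$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $j=m-1$, $a=\lfloor d/8^m\rfloor$, $b=\lfloor d/2\rfloor-1$ and $N=(ab+1)^{2^j}-1$. Apply Proposition \ref{squaring} $j$ times to $\Gamma_N$. We get a module over $4j+2$ variables with a presentation of exponent $ab$. It has $7^j$ generators of degree $0$ or $1$, short relations of degree at most $3$, and $2\cdot7^j$ long relations in which $s,s'$ have degree $1$.

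Apply Lemma \ref{chain} to each long relation, writing $p^{ab}$ and $q^{ab}$ as products of $a$ factors $p^b$ and $q^b$. The new module has $\mu\leq2a\cdot7^j$ generators of degree $0$ or $1$. Its relations have degree at most $b+1$, since $b\geq3$.

Lemma \ref{encoding} and Remark \ref{two}, with $D=1$, now give an ideal $I$ in $4j+4=n$ variables such that $S/I$ simulates $\Gamma_N$. It is generated in degree at most $2\mu+b+1\leq d/2+d/2=d$. Finally, $a\geq d/(2\cdot8^m)$ and $b\geq d/4$, so that
\[
N\geq(ab)^{2^j}\geq(d/8^m)^{2^m},
\]
and (\ref{lower}) concludes the proof.
\end{proof}

\begin{proof}[Proof of (3)]
We first prove hardness. By \cite{MM}, the word problem for finitely presented commutative semigroups is EXPSPACE-hard. Over any field, it is the special case of the problem ``is $f\in(f_1,\ldots,f_r)$?'' in which all polynomials are differences of monomials.

So let $f,f_1,\ldots,f_r\in k[x_1,\ldots,x_n]$ be nonzero of degree at most $D$, with $D\geq1$ given in unary. Denote homogenization with respect to $x_0$ by $(-)^h$, and let $J=(f_1^h,\ldots,f_r^h)$. Put $j=n+D+1$ and $N=2^{2^j}-1$, so that $N\geq(2D)^{2^n}+D$. By Hermann's bound, $f\in(f_1,\ldots,f_r)$ if and only if $x_0^Nf^h\in J$. Consider the Artinian algebra
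\[
\Lambda=k[x_0,\ldots,x_n]\big/\big(J+(x_0^{N+D+1},\ldots,x_n^{N+D+1})\big),
\]
and let $\theta\in\Lambda$ be the class of $x_0^Nf^h$. Its degree is at most $N+D$, so $\theta=0$ if and only if $f\in(f_1,\ldots,f_r)$. With two more variables $v_1,v_2$ and generators $\epsilon_1,\epsilon_2$ of degree $0$, set
\[
M=\big(\Lambda[v_1,v_2]\epsilon_1\oplus\Lambda[v_1,v_2]\epsilon_2\big)\big/\big\langle\theta(v_1\epsilon_1+v_2\epsilon_2)\big\rangle.
\]
Choose a graded vector space complement of $\theta\Lambda$ in $\Lambda$. This shows that, over $k[v_1,v_2]$, the module $M$ is the direct sum of a free module and of $\lambda(\theta\Lambda)$ shifted copies of the ideal $(v_1,v_2)$. If $\theta=0$, then $M$ is free. Otherwise it is torsion-free and not free, hence not sequentially Cohen-Macaulay. By Remark \ref{rings}, $M$ is sequentially Cohen-Macaulay if and only if $f\in(f_1,\ldots,f_r)$.

The module $M$ has a presentation of exponent $N$ and of polynomial size. Its short relations are the $f_i^h\epsilon_l$. Its long relations are the $x_i^N(x_i^{D+1}\epsilon_l)$ and $x_0^N\big(f^h(v_1\epsilon_1+v_2\epsilon_2)\big)$, with pairs $(x_i,v_1)$. Theorem \ref{compression} produces in polynomial time a linearly presented module that simulates $M$, with $\mu$ generators, say. Apply Lemma \ref{encoding} to it with $C=k[y_1,\ldots,y_\mu]/(y_1,\ldots,y_\mu)^2$. We obtain an ideal generated by quadrics whose quotient ring is sequentially Cohen-Macaulay if and only if $f\in(f_1,\ldots,f_r)$.

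We now show that the problem lies in EXPSPACE. The module $E_i=\Ext^i_S(S/I,S)$ has dimension at most $n-i$. Hence it is zero or Cohen-Macaulay of dimension $n-i$ if and only if $\Tor_{i+1}^S(E_i,k)=0$. To test this, we compute enough of a free resolution of $S/I$, then a presentation of $E_i$, and then enough of a free resolution of $E_i$. The resolutions need not be minimal. This takes $O(n)$ successive computations of kernels of polynomial matrices, followed by rank computations over $k$.

Suppose that $T\geq2$ bounds the dimensions, degrees and coefficient lengths of one such matrix. By Hermann's bound, its kernel is generated by a basis of the solutions of a linear system over $k$ of size $T^{2^{O(n)}}$. By Cramer's rule, the next matrix again has size $T^{2^{O(n)}}$. So if $T_0$ is the bound for the input, all matrices that occur have size at most $T_0^{2^{O(n^2)}}$. Ranks and kernels over $k$ can be computed in space polylogarithmic in the size of the matrix \cite{BGH,Mulmuley}. Recomputing intermediate results whenever they are needed, we use space $2^{O(n^2)}(\log T_0)^{O(1)}$ in total.
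\end{proof}

We close with two observations which locate the source of the complexity.

\begin{remark}\label{CM}
Over $\QQ$, Cohen-Macaulayness can be decided in polynomial space. Let $I$ be generated in degree at most $d$, and let $\underline\ell$ be a sequence of independent linear forms. Whether $S/(I,\underline\ell)$ has finite length is decided in degree $nd$. If it does, then the Koszul homology $H_1(\underline\ell;S/I)$ is generated in degree at most $nd+1$, being a quotient of the syzygy module of the generators of $I$ modulo $\underline\ell$. The ring $S/I$ is Cohen-Macaulay if and only if this homology vanishes for some such $\underline\ell$. In choosing each form of a system of parameters one must avoid at most $d^n$ primes, so it suffices to try integer coefficients of polynomial length. All the linear systems involved have singly exponential size.
\end{remark}

\begin{remark}
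Long filtrations are unavoidable in our examples. If $I$ is generated in degree at most $d$ and $S/I$ has a filtration as in Stanley's definition with $r$ factors, then
\[
\reg(S/I)\leq(2nd)^{(n+4)^{r-1}}.
\]
To see this we may assume that $k$ is infinite. Let $M$ be a module with such a filtration and at most $\mu$ generators, whose generators and relations have degrees in $[0,D]$ with $D\geq1$. Let $\sigma\geq2n\mu D$, let $Q=M/L$ be the top factor, and let $\underline\ell$ be a linear system of parameters of $M$. The Fitting ideal of $M/\underline\ell M$ over $S/(\underline\ell)$ has finite colength and is generated in degree at most $\mu D$. Hence $\reg(Q)\leq D+n(\mu D-1)<\sigma$ and $\lambda(Q/\underline\ell Q)\leq\mu\sigma^n$. It follows that $L$ has at most $\mu+n\mu\sigma^n\leq\sigma^{n+1}$ generators, and that its generators and relations have degree at most $\sigma+1$. So $L$ satisfies the same hypotheses with $\sigma^{n+4}$ in place of $\sigma$, and the bound follows by induction on $r$. In particular, any family as in part (1) of the main theorem needs $r$ at least of order $n/\log n$.
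\end{remark}

\end{document}
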